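\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,upref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\AC}{\mathrm{AC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Matrix-Valued Borg and Hochstadt Theorems]{A Short Proof of the
Matrix-Valued \\ Borg and Hochstadt Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Belokolos, Gesztesy, Makarov, and Sakhnovich determined the reflectionless
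self-adjoint matrix-valued Schr\"odinger operators whose spectrum is a
half-line with at most one gap. If there is no gap, the potential is a
constant multiple of the identity. If there is one, a constant unitary matrix
transforms it into a diagonal matrix of Lam\'e potentials. We give a short
proof of this theorem, for locally integrable potentials, in which both cases
come out of a single computation.

The tools are the Riccati equations for the Weyl--Titchmarsh matrices, a
formula for scalar Herglotz functions, a Neumann series, and uniqueness for
ordinary differential equations. We need neither the asymptotic theory of
Weyl--Titchmarsh matrices, nor inverse spectral theory, nor the scalar case of
the theorem.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

In \cite{BGMS03}, Belokolos, Gesztesy, Makarov, and Sakhnovich studied
self-adjoint Schr\"odinger operators in $L^2(\bbR)^m$, $m\in\bbN$,
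\begin{equation}
\begin{split}
&H=-\frac{d^2}{dx^2}+Q, \quad Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}, \\
&\dom(H)=\{f\in L^2(\bbR)^m \mid f,f'\in\AC_{\loc}(\bbR)^m;\,
-f''+Qf\in L^2(\bbR)^m\},
\end{split} \label{1.1}
\end{equation}
whose spectrum $\spec(H)$ is one of the sets
\begin{equation}
\Sigma_0=[E_0,\infty), \qquad \Sigma_1=[E_0,E_1]\cup[E_2,\infty), \quad
E_0<E_1<E_2. \label{1.2}
\end{equation}
They found all reflectionless potentials with these spectra. The purpose of
this note is to give a short and direct proof of their result.

We write $I$ for the $m\times m$ identity matrix, $[X,Y]=XY-YX$,
$\Re(X)=(X+X^*)/2$, and $\Im(X)=(X-X^*)/(2i)$. The open upper half-plane is
$\bbC_+$, a prime means $d/dx$, and $\AC_{\loc}$ stands for local absolute
continuity.

Let $M_\pm(z,x)$ be the half-line Weyl--Titchmarsh matrices of $H$, and let
$g(z,x)$ be its diagonal Green's matrix (see Section \ref{s2}). The
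reflectionless property appears in \cite{BGMS03} in two forms,
\begin{equation}
M_+(\lambda+i0,x)=M_-(\lambda-i0,x) \label{1.3}
\end{equation}
and
\begin{equation}
\lim_{\varepsilon\downarrow0}\Im(\ln(g(\lambda+i\varepsilon,x)))=(\pi/2)I,
\label{1.4}
\end{equation}
for all $x\in\bbR$ and (at least) a.e.\ $\lambda$ in the essential spectrum.
By Remark \ref{r2.3}, each of them implies that for all $x\in\bbR$,
\begin{equation}
\Re(g(\lambda+i0,x))=0 \quad
\text{for a.e.\ $\lambda\in\spec_{\mathrm{ess}}(H)$.} \label{1.5}
\end{equation}
To cover both, we call $Q$ {\it reflectionless} whenever \eqref{1.5} holds.

In connection with $\Sigma_1$, set $s=(E_0+E_1+E_2)/3$ and let $\wp$ be the
Weierstrass function, with half-periods $\omega_1>0$ and
$\omega_3\in i(0,\infty)$, for which
\begin{equation}
(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3), \qquad e_j=s-E_{j-1} \label{1.6}
\end{equation}
(cf.\ \cite[Ch.\ 18]{AS72}). The subject goes back to two scalar results,
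obtained by Borg in 1946 and by Hochstadt in 1965.

\begin{theorem}[\cite{Bo46}, \cite{Ho65}] \label{t1.1}
Let $m=1$ and let $Q$ be real-valued and periodic. If $\spec(H)=\Sigma_0$,
then $Q=E_0$ a.e. If $\spec(H)=\Sigma_1$, then there is an $\alpha\in\bbR$
such that $Q(x)=s+2\wp(x+\omega_3+\alpha)$ a.e.
\end{theorem}

We shall prove the following matrix version.

\begin{theorem}[{\cite[Theorem 1.5]{BGMS03}}] \label{t1.2}
Let $Q=Q^*\in L^1_{\loc}(\bbR)^{m\times m}$ be such that $-d^2/dx^2+Q$ is in
the limit point case at $\pm\infty$. Let $H$ be given by \eqref{1.1}, and let
$Q$ be reflectionless. \\
$(i)$ If $\spec(H)=\Sigma_0$, then $Q(x)=E_0I$ for a.e.\ $x\in\bbR$. \\
$(ii)$ If $\spec(H)=\Sigma_1$, then there are a constant unitary matrix $U$
and real numbers $\alpha_1,\dots,\alpha_m$ such that for a.e.\ $x\in\bbR$,
\begin{equation}
Q(x)=sI+2U\diag\big(\wp(x+\omega_3+\alpha_1),\dots,
\wp(x+\omega_3+\alpha_m)\big)U^{-1}. \label{1.7}
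\end{equation}
This representative of $Q$ solves the stationary KdV equation
\begin{equation}
Q'''-3(Q^2)'+2(E_0+E_1+E_2)Q'=0. \label{1.8}
\end{equation}
\end{theorem}

\begin{remark} \label{r1.3} ${}$ \\
$(i)$ The periodic version \cite[Theorem 1.6]{BGMS03} is deduced there from
Theorem \ref{t1.2} and the fact that periodic operators of uniform spectral
multiplicity $2m$ are reflectionless (cf.\ \cite[Sect.\ 4]{CGHL00}). That
deduction is unaffected by this note. \\
$(ii)$ The case without a gap was first treated by Despr\'es \cite{De95}, for
periodic potentials, and then by Clark, Gesztesy, Holden, and Levitan
\cite{CGHL00}, whose trace formula rests on the high-energy expansion of
$M_\pm$ in \cite{CG01}. For analogous results on Jacobi operators see
\cite{CGR05}, \cite{KK09}. \\
$(iii)$ The only earlier proof of Theorem \ref{t1.2}\,$(ii)$ known to us is
the one in \cite{BGMS03}. It computes the full $2m\times2m$ Weyl--Titchmarsh
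matrix, using the exponential representation of Herglotz matrices and the
asymptotics of \cite{CG01}. It then identifies $Q$ with one of the finite-band
potentials built from matrix pencils in \cite{GS03}, diagonalizes $Q$ by the
matrix Gelfand--Levitan theory of \cite{Ro60}, and finally applies Hochstadt's
scalar theorem. None of these ingredients is needed below.
\end{remark}

Our argument runs as follows. Up to a scalar factor, $g$ is a polynomial of
degree one in $z$. The difference of the Riccati equations for $M_\pm$ is then
a linear algebraic equation for $M_++M_-$, whose solution is a {\it
convergent} power series in $1/z$. Four coefficients in the sum of the Riccati
equations show that $P=(Q-sI)/2$ obeys both the first-order and the
second-order differential equation of $\wp$. For matrices these two equations
force $[P,[P,P']]=0$, so that the initial values of $P$ and $P'$ can be
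diagonalized together.

Several ideas are borrowed. The polynomial form of $g$, the two differential
equations, and the plan of diagonalizing at one point all occur in
\cite[Sect.\ 4]{BGMS03}, although commutativity is obtained there by another
route, before the differential equations. Adding and subtracting the Riccati
equations is classical for $m=1$ (cf.\ \cite{DMN76}) and is done for matrices
in \cite[Sect.\ 2]{GS03}. That paper also studies Herglotz matrices through
their quadratic forms. The recovery of $M_\pm$ from $g$ and $g'$ by a linear
matrix equation is due to Gesztesy, Kiselev, and Makarov \cite{GKM02}. What we
add is that this linear equation can replace the asymptotic theory, and that
the two differential equations by themselves give the diagonalization.

Section \ref{s2} collects the standard facts we use and proves a scalar lemma.
The differential equations are derived in Section \ref{s3} and solved in
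Section \ref{s4}.

\section{Background on Weyl--Titchmarsh Matrices \\ and Herglotz Functions}
\label{s2}

We work in the following setting.

\begin{hypothesis} \label{h2.1}
The potential $Q=Q^*$ belongs to $L^1_{\loc}(\bbR)^{m\times m}$, the
expression $-d^2/dx^2+Q$ is in the limit point case at $\pm\infty$, and $H$ is
the self-adjoint operator \eqref{1.1}.
\end{hypothesis}

From Weyl--Titchmarsh theory we need only the basic properties of $M_\pm$ and
$g$.

\begin{theorem}[{\cite{HS81}, \cite{HS83}; see \cite[Sects.\ 2, 3]{CGHL00}}]
\label{t2.2}
Assume Hypothesis \ref{h2.1}. \\
$(i)$ For $z\in\bbC\backslash\bbR$, the equation $-\psi''+Q\psi=z\psi$ has
$m\times m$ matrix solutions $\psi_\pm(z,\cdot)$ which are square integrable
near $\pm\infty$ and invertible at every point. The matrices
$M_\pm=\psi_\pm'\psi_\pm^{-1}$ are analytic in $z$ and satisfy
$M_\pm(\overline z,x)=M_\pm(z,x)^*$, as well as $\pm\Im(M_\pm(z,x))>0$ for
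$z\in\bbC_+$. \\
$(ii)$ For $z\in\bbC\backslash\spec(H)$, the resolvent $(H-z)^{-1}$ has an
integral kernel $G(z,x,y)$ which is continuous in $(x,y)$ and analytic in $z$.
Its diagonal $g(z,x)=G(z,x,x)$ is given by
\begin{equation}
g(z,x)=\big(M_-(z,x)-M_+(z,x)\big)^{-1}, \quad z\in\bbC\backslash\bbR.
\label{2.1}
\end{equation}
\end{theorem}

By $(i)$, the functions $M_\pm(z,\cdot)$ are locally absolutely continuous and
solve the Riccati equations
\begin{equation}
M_\pm'+M_\pm^2=Q-zI \quad \text{a.e.} \label{2.2}
\end{equation}
By \eqref{2.1}, $\Im(g(z,x))>0$ for $z\in\bbC_+$, and $g(\lambda,x)$ is
self-adjoint for $\lambda\in\bbR\backslash\spec(H)$. Moreover,
\begin{equation}
g(\lambda,x)\geq0 \quad \text{for $\lambda<\inf\spec(H)$,} \label{2.3}
\end{equation}
since a continuous kernel of a nonnegative operator is nonnegative on the
diagonal.

A scalar or matrix-valued function analytic on $\bbC_+$ is a {\it Herglotz
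function} if its imaginary part is nonnegative. Such a function has finite
normal limits a.e.\ on $\bbR$. If its imaginary part is positive definite,
then minus its inverse and its principal logarithm are Herglotz functions as
well (see \cite{GT00}). In particular, its normal limits are then invertible
a.e.

\begin{remark} \label{r2.3}
Fix $x$, and discard the null set of those $\lambda$ at which one of the
normal limits of $M_\pm$, $g$, $\ln(g)$ fails to exist. If \eqref{1.3} holds,
then $g^{-1}=M_--M_-^*$ at $\lambda+i0$. If \eqref{1.4} holds, then
$\ln(g)=X+(i\pi/2)I$ at $\lambda+i0$ with $X=X^*$, that is, $g=ie^X$. In both
cases $g(\lambda+i0,x)$ is skew-adjoint, which is \eqref{1.5}.
\end{remark}

To treat $\Sigma_0$ and $\Sigma_1$ together, we allow the gap to close. From
now on,
\begin{equation}
E_0<E_1\leq E_2, \quad \Sigma=[E_0,E_1]\cup[E_2,\infty), \quad
R(z)=\prod_{j=0}^2(z-E_j). \label{2.4}
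\end{equation}
For $z\in\bbC_+$ we put $R(z)^{1/2}=\prod_{j=0}^2(z-E_j)^{1/2}$, with
principal square roots. The next lemma is well known (cf.\ \cite{Cr89},
\cite[Theorem 3.2]{BGMS03}); we include its proof.

\begin{lemma} \label{l2.4}
Let $f$ be a scalar function, analytic on $\bbC\backslash\Sigma$, with
$\Im(f)>0$ on $\bbC_+$. Suppose that $f$ is real on $\bbR\backslash\Sigma$ and
nonnegative on $(-\infty,E_0)$, and that $\Re(f(\lambda+i0))=0$ for a.e.\
$\lambda\in\Sigma$. Then there are $c>0$ and $\mu\in[E_1,E_2]$ such that
\begin{equation}
f(z)=\frac{ic\,(z-\mu)}{2R(z)^{1/2}}, \quad z\in\bbC_+. \label{2.5}
\end{equation}
\end{lemma}
\begin{proof}
On each interval of $\bbR\backslash\Sigma$ the function $f$ is strictly
increasing, because it is analytic and nonconstant with derivative
$\lim_{\varepsilon\downarrow0}\Im(f(\lambda+i\varepsilon))/\varepsilon\geq0$.
Hence there is a $\mu\in[E_1,E_2]$ such that $f<0$ on $(E_1,\mu)$ and $f>0$ on
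$(-\infty,E_0)\cup(\mu,E_2)$. The boundary values of $\arg(f)\in(0,\pi)$
therefore equal $\pi$ on the first of these sets, $0$ on the second, and
$\pi/2$ a.e.\ on $\Sigma$. The function
\[
\frac\pi2+\arg(z-\mu)-\frac12\sum_{j=0}^2\arg(z-E_j), \quad z\in\bbC_+,
\]
has the same boundary values a.e. Both functions are bounded and harmonic, so
they coincide. Thus the quotient of $f$ by $i(z-\mu)R(z)^{-1/2}$ is analytic
and positive on $\bbC_+$, and hence constant.
\end{proof}

\section{From the Riccati Equations to the Weierstrass Equations} \label{s3}

In this section we normalize the spectrum as follows.

\begin{hypothesis} \label{h3.1}
In addition to Hypothesis \ref{h2.1}, the potential $Q$ is reflectionless and
$\spec(H)=\Sigma$, where $E_0+E_1+E_2=0$.
\end{hypothesis}

Then $R(z)=z^3+az+b$ with $a,b\in\bbR$. Since $\Sigma$ has no isolated points,
\eqref{1.5} holds a.e.\ on $\Sigma$.

\begin{lemma} \label{l3.2}
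Assume Hypothesis \ref{h3.1}, and set $F(z,x)=-2iR(z)^{1/2}g(z,x)$ for
$z\in\bbC_+$, $x\in\bbR$. Then there are self-adjoint matrices $A(x)$, $P(x)$
such that
\begin{equation}
F(z,x)=zA(x)+P(x), \quad A(x)>0, \quad -E_2A(x)\leq P(x)\leq-E_1A(x).
\label{3.1}
\end{equation}
\end{lemma}
\begin{proof}
Fix $x$. For every $v\in\bbC^m\backslash\{0\}$, Lemma \ref{l2.4} applies to
$f(z)=v^*g(z,x)v$ and gives $v^*F(z,x)v=c_v(z-\mu_v)$ with $c_v>0$ and
$\mu_v\in[E_1,E_2]$. By polarization, every entry of $F(\cdot,x)$ is a
polynomial of degree at most one, so $F=zA+P$. The remaining assertions follow
from $v^*Av=c_v$ and $v^*Pv=-\mu_vc_v$.
\end{proof}

\begin{theorem} \label{t3.3}
Assume Hypothesis \ref{h3.1}. Then $A=I$, the function $P$ is smooth, $Q=2P$
a.e., and
\begin{align}
P''&=6P^2+2aI, \label{3.2} \\
(P')^2&=4(P^3+aP-bI). \label{3.3}
\end{align}
\end{theorem}
\begin{proof}
Let $z\in\bbC_+$ and $S=(M_++M_-)/2$. By \eqref{2.1},
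$M_\pm=S\pm iR^{1/2}F^{-1}$. Subtracting the two equations \eqref{2.2} gives
$(F^{-1})'+SF^{-1}+F^{-1}S=0$, that is,
\begin{equation}
F'=FS+SF, \label{3.4}
\end{equation}
and adding them gives
\begin{equation}
S'+S^2=Q-zI+RF^{-2}. \label{3.5}
\end{equation}
Here $F(z,\cdot)$ and $S(z,\cdot)$ are locally absolutely continuous. Hence
$F(z,\cdot)$ is $C^1$ by \eqref{3.4}, and \eqref{3.4} holds at every point.
Taking two values of $z$, one sees that $A$ and $P$ are $C^1$.

We first solve \eqref{3.4} for $S$. With the notation $L_BX=BX+XB$, it reads
\begin{equation}
\big(L_A+z^{-1}L_P\big)S=A'+z^{-1}P'. \label{3.6}
\end{equation}
The map $L_{A(x)}$ is invertible on $\bbC^{m\times m}$: in an eigenbasis of
$A(x)>0$ it multiplies each matrix entry by a sum of two eigenvalues of
$A(x)$. The Neumann series therefore yields
\begin{equation}
S(z,x)=\sum_{k=0}^\infty S_k(x)z^{-k} \label{3.7}
\end{equation}
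with continuous coefficients $S_k$. For $x$ in any compact interval, the
convergence is absolute and uniform once $|z|$ is large enough. The function
$F^{-2}=z^{-2}(A+z^{-1}P)^{-2}$ has an expansion of the same kind. If we
integrate \eqref{3.5} over an arbitrary compact interval, both sides thus
become convergent Laurent series in $z$. They agree for all large
$z\in\bbC_+$, so their coefficients agree. This means that every $S_k$ is
locally absolutely continuous, and that \eqref{3.5} holds coefficient by
coefficient for a.e.\ $x$.

The coefficient of $z$ in \eqref{3.5} gives $0=-I+A^{-2}$. As $A$ is positive
and continuous, $A=I$. Now \eqref{3.6} becomes $2S=z^{-1}(P'-PS-SP)$, whence
\begin{equation}
S_0=0, \quad S_1=\tfrac12P', \quad S_2=-\tfrac14(PP'+P'P). \label{3.8}
\end{equation}
Multiplying $F^{-2}=z^{-2}I-2z^{-3}P+3z^{-4}P^2-4z^{-5}P^3+\cdots$ by
$R=z^3+az+b$, we can write \eqref{3.5} as
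\begin{equation}
\frac{S_1'}{z}+\frac{S_2'+S_1^2}{z^2}+\cdots
=Q-2P+\frac{3P^2+aI}{z}-\frac{4P^3+2aP-bI}{z^2}+\cdots. \label{3.9}
\end{equation}
The constant term gives $Q=2P$ a.e. The coefficient of $z^{-1}$ gives
\eqref{3.2} a.e. Since $P'=2S_1$ is locally absolutely continuous, it follows
that $P$ is smooth and that \eqref{3.2} holds everywhere. Finally, by
\eqref{3.8} and \eqref{3.2},
\[
S_2'+S_1^2=-\tfrac14(P')^2-\tfrac14(PP''+P''P)=-\tfrac14(P')^2-3P^3-aP,
\]
so the coefficient of $z^{-2}$ gives \eqref{3.3}.
\end{proof}

\section{Proof of the Matrix Borg and Hochstadt Theorems} \label{s4}

For scalar functions, \eqref{3.3} is a first integral of \eqref{3.2}. For
matrices the two equations together say more.

\begin{lemma} \label{l4.1}
If a smooth self-adjoint matrix function $P$ satisfies \eqref{3.2} and
\eqref{3.3}, then $P(x)$ and $P'(x)$ commute for every $x$.
\end{lemma}
\begin{proof}
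Differentiating \eqref{3.3} and inserting \eqref{3.2}, one finds
\[
6(P^2P'+P'P^2)+4aP'=4(P^2P'+PP'P+P'P^2)+4aP',
\]
that is,
\begin{equation}
[P,[P,P']]=P^2P'-2PP'P+P'P^2=0. \label{4.1}
\end{equation}
In a basis in which $P(x)=\diag(p_1,\dots,p_m)$, this says that
$(p_j-p_k)^2P'(x)_{j,k}=0$ for all $j,k$. Hence $(p_j-p_k)P'(x)_{j,k}=0$,
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
In case $(i)$, choose any $E_1=E_2>E_0$, so that $\spec(H)=\Sigma$ in both
cases. Subtracting $s=(E_0+E_1+E_2)/3$ from each $E_j$, and $sI$ from $Q$,
affects neither the hypotheses nor the conclusions. (For \eqref{1.8}, note
that its left-hand side equals $Q'''-3((Q-sI)^2)'$.) We may therefore assume
Hypothesis \ref{h3.1}. By Lemma \ref{l3.2} and Theorem \ref{t3.3}, $Q=2P$
a.e., where
\begin{equation}
-E_2I\leq P(x)\leq-E_1I, \quad x\in\bbR. \label{4.2}
\end{equation}

If $E_1=E_2$, this gives $Q=-2E_1I=E_0I$ a.e., and $(i)$ is proved.

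Let $E_1<E_2$. By Lemma \ref{l4.1}, the self-adjoint matrices $P(0)$ and
$P'(0)$ commute, so there is a unitary matrix $U$ with
\begin{equation}
P(0)=U\diag(p_1,\dots,p_m)U^{-1}, \quad P'(0)=U\diag(r_1,\dots,r_m)U^{-1}.
\label{4.3}
\end{equation}
By \eqref{4.2} and \eqref{3.3}, $p_j\in[-E_2,-E_1]$ and
$r_j^2=4(p_j^3+ap_j-b)$. The function $u(x)=\wp(x+\omega_3)$ is smooth and
even, and maps $\bbR$ onto $[e_3,e_2]=[-E_2,-E_1]$ (cf.\
\cite[Ch.\ 18]{AS72}). Since $\prod_{j=0}^2(t+E_j)=t^3+at-b$, equation
\eqref{1.6} shows that
\begin{equation}
(u')^2=4(u^3+au-b), \qquad u''=6u^2+2a. \label{4.4}
\end{equation}
Choose $\alpha_j\in\bbR$ with $u(\alpha_j)=p_j$. Then $u'(\alpha_j)=\pm r_j$,
and after replacing $\alpha_j$ by $-\alpha_j$ if necessary, we have
$u'(\alpha_j)=r_j$. Consequently, $P(x)$ and
\[
U\diag\big(u(x+\alpha_1),\dots,u(x+\alpha_m)\big)U^{-1}
\]
both solve \eqref{3.2} on $\bbR$ with the initial data \eqref{4.3}. The
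right-hand side of \eqref{3.2} is locally Lipschitz in $P$, so the two
solutions coincide. This is \eqref{1.7}. Finally, for $Q=2P$ equation
\eqref{3.2} reads $Q''=3Q^2+4aI$, and one differentiation gives \eqref{1.8}.
\end{proof}

The diagonalization is particular to spectra with at most one gap. With two or
more gaps there are reflectionless potentials which no constant unitary matrix
diagonalizes, see \cite[Remark 5.9]{GS03}.

\begin{thebibliography}{99}

\bibitem{AS72} M.\ Abramowitz and I.\ A.\ Stegun, {\it Handbook of
Mathematical Functions}, Dover, New York, 1972.

\bibitem{BGMS03} E.\ D.\ Belokolos, F.\ Gesztesy, K.\ A.\ Makarov, and L.\ A.\
Sakhnovich, {\it Matrix-valued generalizations of the theorems of Borg and
Hochstadt}, in {\it Evolution Equations}, Lecture Notes in Pure and Appl.\
Math., Vol.\ 234, Marcel Dekker, New York, 2003, pp.\ 1--34;
arXiv:math/0201019.

\bibitem{Bo46} G.\ Borg, {\it Eine Umkehrung der Sturm--Liouvilleschen
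Eigenwertaufgabe}, Acta Math.\ {\bf 78}, 1--96 (1946).

\bibitem{CG01} S.\ Clark and F.\ Gesztesy, {\it Weyl--Titchmarsh $M$-function
asymptotics for matrix-valued Schr\"odinger operators}, Proc.\ London Math.\
Soc.\ {\bf 82}, 701--724 (2001).

\bibitem{CGHL00} S.\ Clark, F.\ Gesztesy, H.\ Holden, and B.\ M.\ Levitan,
{\it Borg-type theorems for matrix-valued Schr\"odinger operators}, J.\
Differential Equations {\bf 167}, 181--210 (2000).

\bibitem{CGR05} S.\ Clark, F.\ Gesztesy, and W.\ Renger, {\it Trace formulas
and Borg-type theorems for matrix-valued Jacobi and Dirac finite difference
operators}, J.\ Differential Equations {\bf 219}, 144--182 (2005).

\bibitem{Cr89} W.\ Craig, {\it The trace formula for Schr\"odinger operators
on the line}, Commun.\ Math.\ Phys.\ {\bf 126}, 379--407 (1989).

\bibitem{De95} B.\ Despr\'es, {\it The Borg theorem for the vectorial Hill's
equation}, Inverse Problems {\bf 11}, 97--121 (1995).

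\bibitem{DMN76} B.\ A.\ Dubrovin, V.\ B.\ Matveev, and S.\ P.\ Novikov,
{\it Non-linear equations of Korteweg--de Vries type, finite-zone linear
operators, and Abelian varieties}, Russian Math.\ Surveys {\bf 31}:1, 59--146
(1976).

\bibitem{GKM02} F.\ Gesztesy, A.\ Kiselev, and K.\ A.\ Makarov,
{\it Uniqueness results for matrix-valued Schr\"odinger, Jacobi, and
Dirac-type operators}, Math.\ Nachr.\ {\bf 239--240}, 103--145 (2002).

\bibitem{GS03} F.\ Gesztesy and L.\ A.\ Sakhnovich, {\it A class of
matrix-valued Schr\"odinger operators with prescribed finite-band spectra},
Oper.\ Theory Adv.\ Appl.\ {\bf 143}, 213--253 (2003); arXiv:math/0112132.

\bibitem{GT00} F.\ Gesztesy and E.\ Tsekanovskii, {\it On matrix-valued
Herglotz functions}, Math.\ Nachr.\ {\bf 218}, 61--138 (2000).

\bibitem{HS81} D.\ B.\ Hinton and J.\ K.\ Shaw, {\it On Titchmarsh--Weyl
$M(\lambda)$-functions for linear Hamiltonian systems}, J.\ Differential
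Equations {\bf 40}, 316--342 (1981).

\bibitem{HS83} D.\ B.\ Hinton and J.\ K.\ Shaw, {\it Hamiltonian systems of
limit point or limit circle type with both endpoints singular}, J.\
Differential Equations {\bf 50}, 444--464 (1983).

\bibitem{Ho65} H.\ Hochstadt, {\it On the determination of a Hill's equation
from its spectrum}, Arch.\ Rational Mech.\ Anal.\ {\bf 19}, 353--362 (1965).

\bibitem{KK09} E.\ Korotyaev and A.\ Kutsenko, {\it Borg-type uniqueness
theorems for periodic Jacobi operators with matrix-valued coefficients},
Proc.\ Amer.\ Math.\ Soc.\ {\bf 137}, 1989--1996 (2009).

\bibitem{Ro60} F.\ S.\ Rofe-Beketov, {\it Expansions in eigenfunctions of
infinite systems of differential equations in the non-self-adjoint and
self-adjoint cases}, Mat.\ Sb.\ {\bf 51}, 293--342 (1960). (Russian.)

\end{thebibliography}

\end{document}
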